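\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Shift-invertibility is the property that allows a metaplectic Wigner distribution to measure modulation space norms. We show that it also decides phase retrieval, and that its absence cannot be compensated by taking more measurements. A finite family of metaplectic Wigner distributions in general position determines every signal in $L^2(\R^d)$ up to a phase, for suitable windows, if and only if one of its members is shift-invertible. General position is automatic for $d=1$ and generic in every dimension. The result follows from a theorem on supports. For any finite set of pairwise non-commuting quadratures there are two non-zero signals whose distributions are mutually singular in each of them, and every pair that nearly has this property is close to a pair that has it exactly. Thus a non-zero short-time Fourier transform can vanish on any generic finite arrangement of hyperplanes through the origin.
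\end{abstract}

\title[Shift-Invertibility and Phase Retrieval]{Shift-Invertibility and Phase Retrieval from Finitely Many Time-Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) $V_gf$, the $\tau$-Wigner distributions and the Rihaczek distribution all have the form
\[
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),\qquad \cA\in Sp(2d,\R),
\]
where $\mu(\cA)$ is a metaplectic operator. A time-frequency shift of $f$ by $w\in\R^{2d}$ translates $|W_\cA(f,g)|$ by $E_\cA w$, for a certain matrix $E_\cA$. One calls $W_\cA$ \emph{shift-invertible} if
\[
K_\cA:=\ker E_\cA
\]
is trivial. The notion comes from \cite{CR}. Cordero and Giacchi \cite{CG} proved that, together with conditions of triangularity and on the weight, it allows $W_\cA$ to replace the STFT in the definition of modulation spaces. They also pointed to phase retrieval as a possible field of application.

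For phase retrieval the role of $K_\cA$ is easy to describe. With a Gaussian window, $|W_\cA(f,g)|$ contains exactly the same information as the ambiguity function of $f$ restricted to the symplectic orthogonal of $K_\cA$ (Lemma \ref{lem:W}). One shift-invertible distribution therefore determines $f$ up to a phase. The real question is whether \emph{several} distributions, none of them shift-invertible, can do so together.

If $\dim K_\cA=d$, the largest possible value, the measurement amounts to the modulus of a metaplectic transform of $f$, and we meet the extension of Pauli's problem studied by Jaming \cite{Jam}. For $d=1$, non-uniqueness was proved in \cite{CHST} for three fractional Fourier transforms and for rational angles. Andreys and Jaming \cite{AJ}, extending an example of Janssen \cite{Jan}, used the Zak transform to construct signals whose transforms have disjoint supports at finitely many angles with rational cotangents. Recently Fang and Hou \cite{FH} proved that no finite set of fractional Fourier intensities determines every function in $L^2(\R)$.

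The other cases are partial STFTs \cite{GS}, and they carry much more information. If $\dim K_\cA=1$, a single measurement reveals the ambiguity function on a whole hyperplane of $\R^{2d}$. It determines $f$ up to a phase that depends on one real variable. We prove that generically no number of such measurements is enough.

Let $[\cdot,\cdot]$ be the symplectic form on $\R^{2d}$. We say that $\cA_1,\dots,\cA_n$ are \emph{in general position} if no two distinct spaces among the $K_{\cA_j}$ are orthogonal for $[\cdot,\cdot]$. For matrices that are not shift-invertible, this always holds if $d=1$ or if all the kernels have dimension $d$, and it is generic otherwise (Section \ref{sec:ex}).

\begin{theorem}\label{thm:PR}
Let $\cA_1,\dots,\cA_n\in Sp(2d,\R)$.

\noindent (i) If some $W_{\cA_j}$ is shift-invertible and $g$ is a Gaussian, then $|W_{\cA_j}(f,g)|$ determines every $f\in L^2(\R^d)$ up to a unimodular constant.

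\noindent (ii) If no $W_{\cA_j}$ is shift-invertible and the family is in general position, then there are non-zero orthogonal $u,v\in L^2(\R^d)$ such that
\begin{equation}\label{eq:disj}
W_{\cA_j}(u,g)\cdot W_{\cA_j}(v,g')=0\quad\text{a.e.}
\end{equation}
for all $j$ and all $g,g'\in L^2(\R^d)$. Hence the pairwise non-proportional signals $u+cv$, $|c|=1$, give the same measurements for every choice of windows. The sums $u+v$ of such pairs are dense in $L^2(\R^d)$.
\end{theorem}

Part (i) is the classical argument for the spectrogram. Part (ii) rests on the next theorem, which is our main result. For $h\in\R^{2d}\setminus\{0\}$, let $X_h$ be the \emph{quadrature} that generates the time-frequency shifts along $h$. Two signals are \emph{$X_h$-disjoint} if their spectral measures for $X_h$ are mutually singular. We write $D_h(u,v)$ for the distance of $(u,v)$ from the set of $X_h$-disjoint pairs.

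\begin{theorem}\label{thm:main}
Let $h_1,\dots,h_n\in\R^{2d}\setminus\{0\}$ satisfy $[h_i,h_j]\ne0$ for $i\neq j$. For all $u,v\in L^2(\R^d)$ with $\|u\|^2+\|v\|^2\le1$ there is a pair $(u',v')$ that is $X_{h_j}$-disjoint for every $j$ and satisfies
\[
\|u-u'\|+\|v-v'\|\le C_n\max_jD_{h_j}(u,v)^{2^{1-n}} .
\]
The constant $C_n$ depends only on $n$. In particular, there are non-zero $u',v'\in L^2(\R^d)$ such that $V_{v'}u'$ vanishes on all the hyperplanes $\{z:[h_j,z]=0\}$.
\end{theorem}

Already for $d=1$ this removes the arithmetic hypothesis from the construction of two disjointly supported signals in \cite{AJ}. It also gives a whole circle of indistinguishable signals in the setting of \cite{FH}. For prescribed bounded zero sets of ambiguity functions, see \cite{DJLT}.

The proof corrects one quadrature at a time by rapidly oscillating multipliers, in the spirit of Nash \cite{Nash}. Each correction sends small pieces of $u$ and $v$ far away in phase space, a device used for an approximate problem in \cite{AJ}. These pieces overlap in the other quadratures, and correcting them there brings the error back. By averaging we can arrange that the returning overlaps cancel \emph{in sum}. The main step is a splitting lemma (Lemma \ref{lem:split}), which turns such a cancellation into disjointness at a cost independent of the number of pieces.

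That lemma borrows ideas from quantum computation. Besides standard reversible computation, it encodes vectors as Gaussian linear forms, so that a unitary matrix becomes a change of variables. We recall this idea from work of Nehoran and Yuen on constant-depth circuits for unitaries. The attribution is from memory, and no result of that work is used.

Two limitations should be stated. We do not treat families that are not in general position, where commuting quadratures may have to be separated simultaneously. Also, we claim no regularity beyond $L^2$ for the signals constructed.

\textbf{Outline.} Section \ref{sec:pre} fixes the notation and collects elementary lemmas. Both theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives examples. The splitting lemma is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\textbf{Notation.} We put $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\cH=L^2(\R^d)$. Pairs have the norm $\|(u,v)\|=(\|u\|^2+\|v\|^2)^{1/2}$. The operator $f\mapsto\langle f,v\rangle u$ is written $u\otimes v^*$, and $\|\cdot\|_1$ is the trace norm. For $\Lambda\subset\Z^m$, $L^2_\Lambda$ consists of the functions in $L^2(\T^m)$ with spectrum in $\Lambda$. For a finite set $B$ we write $\cP_B=L^2_B$, and we put $e_k(t)=e(k\cdot t)$. We regard $\Z^m$ as a subgroup of $\Z^{m'}$ for $m'>m$.

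\subsection{Quadratures}
For $z=(x,\xi)\in\R^{2d}$ let $\rho(z)f(t)=e^{-\pi ix\cdot\xi}e(\xi\cdot t)f(t-x)$. Then
\begin{equation}\label{eq:ccr}
\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z'),\qquad [z,z']=\xi\cdot x'-x\cdot\xi' .
\end{equation}
The function $\langle f,\rho(z)g\rangle$ equals $V_gf(z)$ up to a phase and tends to $0$ at infinity. Metaplectic operators are unitary and satisfy $\mu(\cA)\rho(z)\mu(\cA)^{-1}=\rho(\cA z)$, see \cite{Fol}.

For $h\neq0$ define $X_h$ by $\rho(sh)=e(sX_h)$, $s\in\R$. By \eqref{eq:ccr},
\begin{equation}\label{eq:shift}
\rho(z)^*X_h\rho(z)=X_h+[h,z].
\end{equation}
The symplectic group is transitive on non-zero vectors, so some metaplectic operator turns $X_h$ into multiplication by the first coordinate. We fix one, and write $f^h\in L^2(\R;L^2(\R^{d-1}))$ for the image of $f$. The spectral measure of $f$ is $\|f^h(s)\|^2ds$, and
\[
D_h(u,v)^2=\int_\R\min\big(\|u^h(s)\|,\|v^h(s)\|\big)^2\,ds .
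\]
The function $D_h$ is $1$-Lipschitz and homogeneous. It vanishes if and only if there is a Borel set $E$ with $1_E(X_h)u=u$ and $1_E(X_h)v=0$. In that case $V_vu(z)=0$ whenever $[h,z]=0$, because $\rho(z)$ commutes with $1_E(X_h)$.

\subsection{Metaplectic Wigner distributions}
For $w=(x,\xi)\in\R^{2d}$ let $\iota w=(x,0,\xi,0)$ and $\iota'w=(0,x,0,\xi)$, so that $\rho(\iota w+\iota'w')=\rho(w)\otimes\rho(w')$. The matrices $E_\cA$, $F_\cA$ of \cite{CG} are defined by $\cA\iota w=(E_\cA w,F_\cA w)$. The space $K_\cA$ is isotropic, since $\cA\iota$ maps it into $\{0\}\times\R^{2d}$.

\begin{lemma}\label{lem:W}
(i) If $g$ is a Gaussian, then $|W_\cA(f,g)|$ determines, and is determined by, the values $\langle\rho(z)f,f\rangle$ for $z$ in the symplectic orthogonal of $K_\cA$.

\noindent (ii) If $0\ne h\in K_\cA$ and $u,v$ are $X_h$-disjoint, then $W_\cA(u,g)W_\cA(v,g')=0$ a.e. for all $g,g'\in\cH$.
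\end{lemma}

\begin{proof}
(i) Write $\cA^{-1}(0,\zeta)=\iota L\zeta+\iota'L'\zeta$ for $\zeta\in\R^{2d}$. Then
\[
\int_{\R^{2d}}|W_\cA(f,g)(z)|^2e(\zeta\cdot z)\,dz=\langle\rho(L\zeta)f,f\rangle\,\langle\rho(L'\zeta)\bar g,\bar g\rangle ,
\]
and the last factor has no zeros. Since $[w,L\zeta]=[\cA\iota w,(0,\zeta)]=-E_\cA w\cdot\zeta$, the range of $L$ is the symplectic orthogonal of $K_\cA$.

(ii) Let $\zeta=F_\cA h$. The operator $\mu(\cA)$ conjugates $\rho(sh)\otimes I$ into $\rho(0,s\zeta)$, which is multiplication by $e(s\zeta\cdot z)$. Hence
\[
W_\cA(1_E(X_h)f,g)(z)=1_E(\zeta\cdot z)\,W_\cA(f,g)(z)
\]
for every Borel set $E$, and the claim follows.
\end{proof}

\subsection{Two lemmas on trace class operators}

\begin{lemma}\label{lem:avg}
Let $u,v$ be $X_h$-disjoint, and let $\eta>0$ and $N\ge1$. There is a finitely supported probability measure $\nu$ on $\R$ such that, for all integers $0<|\kappa|\le N$,
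\[
\Big\|\int e(\kappa aX_h)\,(u\otimes v^*)\,e(-\kappa aX_h)\,d\nu(a)\Big\|_1\le\eta .
\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $u^h$ and $v^h$ are supported in compact sets at distance $\gamma>0$. Let $\nu_0$ be a probability density whose Fourier transform is supported in $(-\gamma,\gamma)$. Averaging with $\nu_0$ multiplies the kernel $u^h(s)\otimes v^h(s')^*$ by $\hat\nu_0(\kappa(s'-s))$, so it gives $0$. The integrand is bounded and continuous in trace norm. We can therefore replace the integral by a finite Riemann sum.
\end{proof}

\begin{lemma}\label{lem:hel}
Let $B\subset\Z^m$ be finite, and let $x=\sum_{k\in B}e_kx_k$ and $y=\sum_{k\in B}e_ky_k$ with $x_k,y_k\in\cH$. There is an orthogonal projection $Q$ on $\cP_B$ such that, in $\cP_B\otimes\cH$,
\[
\|(1-Q)x\|^2+\|Qy\|^2\le\Big\|\sum_{k\in B}x_k\otimes y_k^*\Big\|_1 .
\]
\end{lemma}

\begin{proof}
Let $S,S':\C^B\to\cH$ have columns $x_k$ and $y_k$, and put $G=S^*S$, $G'=S'^*S'$. Let $Q_0$ be the projection onto the positive spectral subspace of $G-G'$. The Powers--St{\o}rmer inequality \cite{PS} states that $\|G-G'\|_1\ge\tr(\sqrt G-\sqrt{G'})^2$. It gives
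\[
\tr G(1-Q_0)+\tr G'Q_0=\tfrac12\big(\tr G+\tr G'-\|G-G'\|_1\big)\le\tr\sqrt G\sqrt{G'} .
\]
By polar decomposition, the right side is at most $\|\sqrt G\sqrt{G'}\|_1=\|SS'^*\|_1$. Take for $Q$ the complex conjugate of the matrix $Q_0$.
\end{proof}

\section{Shift-invertibility and phase retrieval}\label{sec:main}

In this section $h_1,\dots,h_n$ are as in Theorem \ref{thm:main}. We abbreviate $X_j=X_{h_j}$ and $D_j=D_{h_j}$.

\subsection{Arrays}
We first set up a model for sums of signals that lie far apart in phase space. Let $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_n$ with $\Gamma_j=\Z^{m_j}$, and put $\Gamma^j=\bigoplus_{i\ne j}\Gamma_i$. An \emph{array} is an element $w=(w_k)$ of $\ell^2(\Gamma;\cH)$. Its \emph{row in direction $j$ at $\kappa\in\Gamma^j$} is the function
\[
w^{j,\kappa}(s,t)=\sum_{k\in\Gamma_j}e(k\cdot t)\,w_{\kappa+k}^{h_j}(s),\qquad (s,t)\in\R\times\T^{m_j}.
\]
For two arrays we set
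\[
\mathcal D_j(w,w')^2=\sum_{\kappa\in\Gamma^j}\iint\min\big(\|w^{j,\kappa}(s,t)\|,\|w'^{j,\kappa}(s,t)\|\big)^2\,ds\,dt .
\]
This is $1$-Lipschitz in the pair $(w,w')$. It does not change if the $m_j$ are increased and the arrays are extended by zero.

\begin{lemma}\label{lem:transfer}
For all arrays $w,w'$ and every $\eta>0$ there are $u',v'\in\cH$ with $D_j(u',v')\le\mathcal D_j(w,w')+\eta$ for all $j$, and
\[
\|(u',v')-(w_0,w'_0)\|\le\Big(\sum_{k\ne0}\|(w_k,w_k')\|^2\Big)^{1/2}+\eta .
\]
\end{lemma}

\begin{proof}
We may assume that the arrays are finitely supported. For $c_j\in\R^{m_j}$ and $k=(k_1,\dots,k_n)\in\Gamma$ put $z_k=\sum_j(k_j\cdot c_j)h_j$. Choose the $c_j$ so that
\[
k\cdot c_j\ne0\quad(0\ne k\in\Gamma_j),\qquad [h_j,z_\kappa]\ne0\quad(0\ne\kappa\in\Gamma^j)
\]
for all $j$. This is possible because $[h_j,h_i]\neq0$ for $i\ne j$, so we only have to avoid countably many hyperplanes. The $z_k$ are then distinct. For $M>0$ set
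\[
u_M=\sum_k\rho(Mz_k)w_k,\qquad v_M=\sum_k\rho(Mz_k)w'_k .
\]
The terms of each sum become orthogonal as $M\to\infty$, which gives the norm estimate. It remains to prove that $D_j(u_M,v_M)\to\mathcal D_j(w,w')$.

Fix $j$. By approximation, which is uniform in $M$, we may assume that all $w_k^{h_j}$ and $(w'_k)^{h_j}$ are continuous and compactly supported. For $\kappa\in\Gamma^j$ and $k\in\Gamma_j$, \eqref{eq:ccr} gives
\[
\rho(Mz_{\kappa+k})=\rho(Mz_\kappa)\,e\big(k\cdot(Mc_jX_j+\theta_\kappa)\big),
\]
where $\theta_\kappa\in\T^{m_j}$ depends on $M$ but not on $k$. Hence $u_M=\sum_\kappa\rho(Mz_\kappa)f_\kappa$ with $f_\kappa^{h_j}(s)=w^{j,\kappa}(s,Msc_j+\theta_\kappa)$, and similarly for $v_M$. By \eqref{eq:shift}, for large $M$ the terms with different $\kappa$ have their spectral measures for $X_j$ in disjoint intervals. So
\[
D_j(u_M,v_M)^2=\sum_\kappa\int_\R\Phi_\kappa(s,Msc_j+\theta_\kappa)\,ds,\qquad
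\Phi_\kappa=\min\big(\|w^{j,\kappa}\|,\|w'^{j,\kappa}\|\big)^2 .
\]
For a continuous compactly supported $\Phi$ on $\R\times\T^{m_j}$ we have $\int\Phi(s,Msc_j+\theta)\,ds\to\iint\Phi$, uniformly in $\theta$. Indeed, it suffices to check this for $\Phi=\varphi(s)e(k\cdot t)$, where it is the Riemann--Lebesgue lemma.
\end{proof}

\subsection{The correction step}
The next lemma separates the supports of two orthogonal spaces of trigonometric polynomials. It does so by adding new frequencies, none of which is used by both spaces. The essential point is that $C_0$ does not depend on $B$ or $K$.

\begin{lemma}[Splitting]\label{lem:split}
There is an absolute constant $C_0$ with the following property. Let $B\subset\Z^m$ be finite, let $\cP_B=K\oplus K^\perp$ be an orthogonal decomposition, and let $\eta>0$. Then there exist $m'>m$, disjoint sets $\Lambda,\Lambda'\subset\Z^{m'}\setminus\Z^m$, a measurable set $A\subset\T^{m'}$, and linear maps
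\[
\mathsf a:K\to L^2_\Lambda,\qquad \mathsf b:K^\perp\to L^2_{\Lambda'}
\]
of norm at most $C_0$, such that for all $x\in K$ and $y\in K^\perp$
\[
\|x+\mathsf ax\|_{L^2(A^c)}\le\eta\|x\|,\qquad\|y+\mathsf by\|_{L^2(A)}\le\eta\|y\| .
\]
\end{lemma}

The proof is in Appendix \ref{app}. Since the maps are linear, the same estimates hold for $\cH$-valued polynomials $x\in K\otimes\cH$ and $y\in K^\perp\otimes\cH$.

\begin{proposition}\label{prop:step}
Let $n\ge2$, let $\|(u,v)\|\le1$, and assume that $u,v$ are $X_l$-disjoint for all $l<n$. For every $\eta>0$ there is a pair $(u',v')$ with
\[
\|(u',v')-(u,v)\|\le C_nD_n(u,v)^{1/2}+\eta,\qquad D_j(u',v')\le\eta\quad(1\le j\le n).
\]
\end{proposition}

\begin{proof}
Put $D=D_n(u,v)$. We may assume $D>0$, and we have $D\le1$. By Lemma \ref{lem:transfer} it suffices to construct, for each $\eta>0$, arrays $w,w'$ with $w_0=u$, $w'_0=v$ and
\begin{equation}\label{eq:goal}
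\sum_{k\ne0}\|(w_k,w'_k)\|^2\le C_nD,\qquad\mathcal D_j(w,w')\le C_n\eta\quad(1\le j\le n).
\end{equation}

\emph{Step 1: separation in $X_n$.} Let $E=\{s:\|u^{h_n}(s)\|>\|v^{h_n}(s)\|\}$, $P=1_E(X_n)$ and $P^\perp=1-P$. Then $\|P^\perp u\|^2+\|Pv\|^2=D^2$. Take disjoint arcs $I,I'\subset\T$ of length $\delta=D/4$, and put
\[
\alpha=\frac{1_{\T\setminus(I\cup I')}}{1-2\delta},\qquad\beta=\frac{1_I}\delta,\qquad\beta'=\frac{1_{I'}}\delta .
\]
These functions have mean $1$ and disjoint supports. For every $\tau\in\T$ the vectors
\[
U(\tau)=\alpha(\tau)Pu+\beta(\tau)P^\perp u,\qquad V(\tau)=\alpha(\tau)P^\perp v+\beta'(\tau)Pv
\]
are $X_n$-disjoint. Write $U=\sum_pf_pe(p\tau)$ and $V=\sum_pg_pe(p\tau)$. Then $f_0=u$ and $g_0=v$. Since $\|\alpha-1\|_2^2\le D$ and $\|\beta-1\|_2^2=\|\beta'-1\|_2^2\le4/D$, Parseval's identity gives
\begin{gather}
\sum_{p\ne0}\|(f_p,g_p)\|^2\le5D,\label{eq:mass}\\
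\sum_{p\ne0}f_p\otimes g_p^*=T_0-u\otimes v^*,\qquad T_0:=\|\alpha\|_2^2\,Pu\otimes(P^\perp v)^* .\label{eq:flux}
\end{gather}

\emph{Step 2: choice of the averages.} Let $\chi=2\cdot1_{[0,1/2)}$ and $\chi'=2\cdot1_{[1/2,1)}$ on $\T$. For $\kappa\in\Z^{n-1}$ and $a\in\R^{n-1}$ put
\[
\chi_\kappa=\prod_l\hat\chi(\kappa_l),\qquad\chi'_\kappa=\prod_l\hat\chi'(\kappa_l),\qquad
\rho_{\kappa,a}=e(\kappa_1a_1X_1)\cdots e(\kappa_{n-1}a_{n-1}X_{n-1}).
\]
Then $\chi_0=\chi'_0=1$, $|\chi_\kappa|=|\chi'_\kappa|$ and $\sum_\kappa|\chi_\kappa|^2=2^{n-1}$. Fix a finite set $\mathcal S\subset\Z^{n-1}\setminus\{0\}$ with $\sum_{\kappa\notin\mathcal S\cup\{0\}}|\chi_\kappa|^2\le\eta^2$.

For each $l<n$ apply Lemma \ref{lem:avg} to $X_l$, and let $\nu$ be the product of the resulting measures. Set
\[
\mathbb A_\kappa(T)=\int\rho_{\kappa,a}T\rho_{\kappa,a}^*\,d\nu(a).
\]
Conjugations by time-frequency shifts commute with one another. So $\mathbb A_\kappa$ is a product of $n-1$ commuting contractions of the trace class, one for each $l$. Every $\kappa\in\mathcal S$ has a non-zero coordinate, so with suitable parameters in Lemma \ref{lem:avg} we obtain
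\begin{equation}\label{eq:avg}
\|\mathbb A_\kappa(u\otimes v^*)\|_1\le\eta^2\qquad(\kappa\in\mathcal S).
\end{equation}

Next we break the harmonics of $U$ and $V$ into many small ones. For $R>0$ and $t=(t_1,t_2)\in[0,1)^2$ write
\[
U(t_1+Rt_2^2)=\sum_{k\in\Z^2}u_ke(k\cdot t),\qquad V(t_1+Rt_2^2)=\sum_{k\in\Z^2}v_ke(k\cdot t).
\]
Then $u_{(p,q)}=\gamma_{pq}f_p$ and $v_{(p,q)}=\gamma_{pq}g_p$, where $\gamma_{pq}=\int_0^1e(pRr^2-qr)\,dr$. In particular $u_0=u$, $v_0=v$, and $u_{(0,q)}=v_{(0,q)}=0$ for $q\ne0$.

For $p\ne0$ we have $\sum_q|\gamma_{pq}|^2=1$, and $|\gamma_{pq}|\le CR^{-1/2}$ by van der Corput's lemma. Fix $R$ large. Filling the finitely many atoms of $\nu$ one after another, we can choose points $a(k)\in\operatorname{supp}\nu$, $k\in\Z^2$, such that for every $p\ne0$
\begin{equation}\label{eq:assign}
\sum_{a\in\operatorname{supp}\nu}\Big|\nu(\{a\})-\sum_{q:\,a(p,q)=a}|\gamma_{pq}|^2\Big|\le\eta^2 .
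\end{equation}

\emph{Step 3: separation in $X_1,\dots,X_{n-1}$.} Let $\Gamma_l=\Z$ for $l<n$ and, for the moment, $\Gamma_n=\Z^2$. Put $(w_0,w'_0)=(u,v)$, let $w_{\kappa,0}=w'_{\kappa,0}=0$ for $\kappa\neq0$, and set
\[
w_{\kappa,k}=\chi_\kappa\,\rho_{\kappa,a(k)}u_k,\qquad w'_{\kappa,k}=\chi'_\kappa\,\rho_{\kappa,a(k)}v_k\qquad(\kappa\in\Z^{n-1},\ k\ne0).
\]
By \eqref{eq:mass}, the entries with non-zero index have total squared norm at most $5\cdot2^{n-1}D$.

We claim that $\mathcal D_l(w,w')=0$ for $l<n$. Among the rows in direction $l$ with $k=0$, the only non-zero pair is $(u,v)$, which is $X_l$-disjoint. For $k\ne0$, sum over $\kappa_l$ and use \eqref{eq:shift}. The two rows then have the form
\[
\chi\big(t+a_l(k)(s+b)\big)F(s)\qquad\text{and}\qquad\chi'\big(t+a_l(k)(s+b)\big)F'(s),
\]
with the same $b\in\R$. Since $\chi\chi'=0$, the claim follows.

In direction $n$, the rows at $\kappa=0$ are $U(t_1+Rt_2^2)$ and $V(t_1+Rt_2^2)$, which contribute nothing to $\mathcal D_n$. The rows at $\kappa\notin\mathcal S\cup\{0\}$ contribute at most $5\eta^2$ to $\mathcal D_n^2$. It remains to treat $\kappa\in\mathcal S$.

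\emph{Step 4: the remaining rows.} Choose a finite set $B\subset\Z^2\setminus\{0\}$ with $\sum_{k\notin B\cup\{0\}}\|(u_k,v_k)\|^2\le\eta^2$. For $\kappa\in\mathcal S$ put
\[
T_\kappa=\sum_{k\in B}\rho_{\kappa,a(k)}(u_k\otimes v_k^*)\rho_{\kappa,a(k)}^* .
\]
By \eqref{eq:mass} and \eqref{eq:assign}, $T_\kappa$ differs from $\mathbb A_\kappa(\sum_{p\ne0}f_p\otimes g_p^*)$ by at most $3\eta^2$ in trace norm. Hence, by \eqref{eq:flux} and \eqref{eq:avg},
\[
\|T_\kappa-\mathbb A_\kappa(T_0)\|_1\le4\eta^2 .
\]
By \eqref{eq:shift}, $\mathbb A_\kappa(T_0)$ is a finite sum of operators $x\otimes y^*$ in which $x^{h_n}$ is supported in a translate of $E$ and $y^{h_n}$ in its complement. Let $\mathcal J$ be the finite partition of $\R$ generated by all these translates, and let $\Pi_J=1_J(X_n)$ for $J\in\mathcal J$. Then $\Pi_J\mathbb A_\kappa(T_0)\Pi_J=0$. Since $\sum_J\|\Pi_JT\Pi_J\|_1\le\|T\|_1$ for every trace class operator $T$, we get
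\[
\sum_J\|\Pi_JT_\kappa\Pi_J\|_1\le4\eta^2 .
\]
Apply Lemma \ref{lem:hel} to
\[
x_{\kappa,J}=\sum_{k\in B}e_k\,\Pi_J\rho_{\kappa,a(k)}u_k,\qquad y_{\kappa,J}=\sum_{k\in B}e_k\,\Pi_J\rho_{\kappa,a(k)}v_k .
\]
It gives projections $Q_{\kappa,J}$ on $\cP_B$ with
\begin{equation}\label{eq:hel}
\sum_J\big(\|(1-Q_{\kappa,J})x_{\kappa,J}\|^2+\|Q_{\kappa,J}y_{\kappa,J}\|^2\big)\le4\eta^2 .
\end{equation}

Now apply Lemma \ref{lem:split} to the range of each $Q_{\kappa,J}$. We use a separate block of new torus variables for each pair $(\kappa,J)$, and enlarge $\Gamma_n$ accordingly. To the rows of $w$ and $w'$ in direction $n$ at $\kappa\in\mathcal S$ we add, respectively,
\[
\chi_\kappa\sum_J\mathsf a_{\kappa,J}Q_{\kappa,J}x_{\kappa,J}\qquad\text{and}\qquad\chi'_\kappa\sum_J\mathsf b_{\kappa,J}(1-Q_{\kappa,J})y_{\kappa,J} .
\]
The $J$-th terms are supported in $s\in J$. The new entries have total squared norm at most $5\cdot2^{n-1}C_0^2D$, and no old entry is changed.

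Consider the set $\bigcup_JJ\times A_{\kappa,J}$. By \eqref{eq:hel}, Lemma \ref{lem:split} and the choice of $B$, the new row of $w$ has norm $O(\eta|\chi_\kappa|)$ outside this set, and the new row of $w'$ has norm $O(\eta|\chi_\kappa|)$ inside it. Therefore $\mathcal D_n(w,w')\le C_n\eta$.

Finally, let $l<n$. Along a row in direction $l$ the $\Gamma_n$-coordinate is constant. If it lies in $\Z^2$, the row has not been changed. Otherwise it lies in at most one of the pairwise disjoint sets $\Lambda_{\kappa,J}$, $\Lambda'_{\kappa,J}$, and then the row of $w$ or the row of $w'$ is zero. So we still have $\mathcal D_l(w,w')=0$, and \eqref{eq:goal} is proved.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. For $n=1$ the estimate holds because the distance $D_1$ is attained. Let $n\ge2$ and $\varkappa=2^{1-n}$. For a pair $\mathbf p$ put $\Delta(\mathbf p)=\max_{j\le n}D_j(\mathbf p)$.

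The radial projection onto the unit ball of $\cH\times\cH$ increases neither the $D_j$ nor the distance from a point of the ball. We may therefore keep all pairs in this ball, where $\Delta\le1$.

Let $\Delta(\mathbf p)>0$. By the induction hypothesis there is a pair $\mathbf q$ that is $X_l$-disjoint for all $l<n$, with $\|\mathbf q-\mathbf p\|\le C\Delta(\mathbf p)^{2\varkappa}$. Since $D_n$ is $1$-Lipschitz, $D_n(\mathbf q)\le C\Delta(\mathbf p)^{2\varkappa}$. Proposition \ref{prop:step} now gives $\mathbf p'$ with
\[
\|\mathbf p'-\mathbf p\|\le C\Delta(\mathbf p)^{\varkappa},\qquad\Delta(\mathbf p')\le\tfrac12\Delta(\mathbf p),
\]
where $C$ depends only on $n$. Iterating, we obtain a Cauchy sequence. Its limit satisfies $\Delta=0$ and lies within $C\Delta(\mathbf p)^\varkappa\sum_{i\ge0}2^{-i\varkappa}$ of $\mathbf p$. This proves the estimate.

To obtain non-zero pairs, take non-zero $f,g\in\cH$ and $z$ with $[h_j,z]\neq0$ for all $j$. By \eqref{eq:shift}, $D_j(f,\rho(Mz)g)\to0$ as $M\to\infty$. By the estimate and homogeneity, there are pairs $(u_M,v_M)$, disjoint for all the $X_j$, with
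\begin{equation}\label{eq:dense}
\|u_M-f\|+\|v_M-\rho(Mz)g\|\longrightarrow0 .
\end{equation}
For large $M$ both components are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PR}]
Part (i) follows from Lemma \ref{lem:W}(i), since the ambiguity function of $f$ determines $f\otimes f^*$.

For (ii), let $K_1,\dots,K_r$ be the distinct spaces among the $K_{\cA_j}$. All of them are non-zero. By general position, none of the polynomials $[h_i,h_j]$, $i\neq j$, vanishes identically on $K_1\times\dots\times K_r$. So there are non-zero $h_i\in K_i$ with $[h_i,h_j]\ne0$ for $i\ne j$. Theorem \ref{thm:main} gives non-zero $u,v$ that are $X_{h_i}$-disjoint for all $i$, and in particular orthogonal. Lemma \ref{lem:W}(ii) gives \eqref{eq:disj}. Hence, for $|c|=1$,
\[
|W_{\cA_j}(u+cv,g)|=|W_{\cA_j}(u,g)|+|W_{\cA_j}(v,g)| .
\]
Density follows from \eqref{eq:dense}, where $f\ne0$ is arbitrary and $\|g\|$ can be taken as small as we like.
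\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Dimension one]\rm
For $d=1$ a non-zero kernel is a line, and two distinct lines are never symplectically orthogonal. So the classification is complete. A finite family of metaplectic Wigner distributions does phase retrieval on $L^2(\R)$, for some windows, if and only if it has a shift-invertible member.
\end{example}

\begin{example}[Metaplectic operators]\rm
Let $\mathcal B_1,\dots,\mathcal B_n\in Sp(d,\R)$ be arbitrary. For $W_{\cA_j}(f,g)=\mu(\mathcal B_j)f\otimes\bar g$, the kernel is the Lagrangian subspace $\mathcal B_j^{-1}(\{0\}\times\R^d)$. A Lagrangian subspace is its own symplectic orthogonal, so general position is automatic. By \eqref{eq:disj}, there are non-zero $u,v\in L^2(\R^d)$ with
\[
\mu(\mathcal B_j)u\cdot\mu(\mathcal B_j)v=0\quad\text{a.e.},\qquad j=1,\dots,n .
\]
This covers any finite set of fractional Fourier transforms. It also gives two non-zero solutions of the free Schr\"odinger equation that occupy disjoint sets at each of finitely many prescribed times.
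\end{example}

\begin{example}[Partial STFTs]\rm
Let $d\ge2$, write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, and consider the metaplectic Wigner distribution
\[
\mathcal V(f,g)(x,\xi)=\int_{\R^{d-1}}f(x_1,t)\,\overline{g(\xi_1,t-x')}\,e(-\xi'\cdot t)\,dt .
\]
Its kernel is spanned by the vector $h$ that corresponds to modulation in $x_1$. With a Gaussian window, $|\mathcal V(f,g)|$ determines almost every slice $f(x_1,\cdot)$ up to a phase. Nevertheless, the measurements $|\mathcal V(\mu(\mathcal B_j)f,g)|$, $j=1,\dots,n$, taken for all windows $g$, fail to determine $f$ whenever $[\mathcal B_i^{-1}h,\mathcal B_j^{-1}h]\ne0$ for $i\neq j$. Each of these expressions is a non-zero real-analytic function of $(\mathcal B_i,\mathcal B_j)$. So the condition holds on an open set of full measure, however large $n$ is.

The same argument applies to any finite family without shift-invertible members. It is in general position after a generic choice of metaplectic operators acting on $f$.
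\end{example}

\appendix
\section{Proof of the splitting lemma}\label{app}

Let $S$ be the unitary operator on $\cP_B$ that equals $1$ on $K$ and $-1$ on $K^\perp$. We first approximate $S$ by a product of boundedly many simple operators. This yields a pointwise bilinear identity of bounded length, which we then turn into disjointness of supports.

\subsection{A circuit of bounded length}
We work on a compact group $\Omega=\T^m\times F_1\times F_2\times F_3$ with normalized Haar measure. Each $F_i$ has the form $\Z_2^p\times\Z_2^p$, with $p$ to be chosen, and $F_3=F_2$. We regard $\cP_B$ as a subspace of $L^2(\Omega)$. A \emph{gate} is either multiplication by a unimodular function on $\Omega$ or a Fourier multiplier with values $\pm1$. A \emph{circuit} is a product of gates. Below, ``bounded'' means bounded by an absolute constant.

\begin{lemma}\label{lem:circ}
For suitable $F_1,F_2$ there is a circuit $W$ of bounded length such that $\|Wx-Sx\|\le\eta\|x\|$ for all $x\in\cP_B$.
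\end{lemma}

\begin{proof}
On $F_i=\Z_2^p\times\Z_2^p$ put $\{a,b\}=a'\cdot b''+a''\cdot b'$, $\psi_b(a)=(-1)^{\{a,b\}}$ and $q(a)=(-1)^{a'\cdot a''}$. Let $|b\rangle$ be the normalized indicator of the point $b$. The unitary involution
\[
H_if(a)=2^{-p}\sum_b(-1)^{\{a,b\}}f(b)
\]
exchanges $|b\rangle$ and $\psi_b$. Since $(-1)^{\{a,b\}}=q(a)q(a+b)q(b)$, we have $H_i=qGq$, where $Gf(a)=2^{-p}\sum_bq(a+b)f(b)$. Moreover $G\psi_b=q(b)\psi_b$. So $H_i$ is a product of three gates.

It follows that any operator multiplying the basis vectors $e_k|b_1\rangle|b_2\rangle|b_3\rangle$ by signs is a circuit of bounded length. Indeed, $H_1H_2H_3$ conjugates it into a Fourier multiplier. The same holds for an \emph{addition}, which replaces $b_i$ by $b_i+\varphi$, where $\varphi$ is any $F_i$-valued function of $k$ and the other two labels. Indeed, $H_i$ conjugates it into multiplication by the signs $(-1)^{\{b_i,\varphi\}}$.

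Let $L=|F_1|$, a power of $4$, and number the elements of $F_1$ by $l=1,\dots,L$. Take $F_2$ large enough to contain linearly independent vectors $b(k,l)$, for $k\in B$ and $1\le l\le L$. For $k\in B$ we have $e_k=L^{-1/2}\sum_le_k|l\rangle\psi_0\psi_0$. Apply the following operations in turn:
\begin{enumerate}
\item apply $H_2H_3$;
\item add $b(k,l)$ to the second label;
\item where the second label equals $b(k,l)$, add $l$ to the first label, which becomes $0$;
\item where the second label equals $b(k,l)$, multiply by $i^le(-k\cdot t)$;
\item apply $H_2$.
\end{enumerate}
This defines a circuit $\mathcal E$ of bounded length with
\[
\mathcal Ee_k=|0\rangle\,\omega_k\,|0\rangle,\qquad\omega_k=L^{-1/2}\sum_{l=1}^Li^l\psi_{b(k,l)} .
\]

The functions $\psi_{b(k,l)}$ are independent random signs on $F_2$. So, as $L\to\infty$, the law of $\omega=(\omega_k)_{k\in B}$ tends to the standard complex Gaussian law on $\C^B$. The second moment is constant, so the convergence holds in the quadratic Wasserstein distance \cite[Theorem 7.12]{Vil}. By unitary invariance, the law of $S^T\omega$ has the same limit. For large $L$ the two laws are therefore at distance at most $\eta$. Each is the uniform measure on $|F_2|$ points, counted with multiplicity. By Birkhoff's theorem on doubly stochastic matrices, an optimal coupling is given by a permutation. Thus there is a permutation $\pi$ of $F_2$ with
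\[
\|\omega\circ\pi^{-1}-S^T\omega\|_{L^2(F_2;\C^B)}\le\eta .
\]
Four additions on $F_2\times F_3$ realize
\[
|b\rangle|0\rangle\to|b\rangle|\pi b\rangle\to|0\rangle|\pi b\rangle\to|\pi b\rangle|\pi b\rangle\to|\pi b\rangle|0\rangle .
\]
Call their product $\Pi$. For $x=\sum x_ke_k$, the middle factor of $\Pi\mathcal Ex$ is $x\cdot(\omega\circ\pi^{-1})$, and that of $\mathcal ESx$ is $x\cdot S^T\omega$. So $W=\mathcal E^{-1}\Pi\mathcal E$ has the required property.
\end{proof}

\subsection{A pointwise identity}
Let $x\in K$ and $y\in K^\perp$, and pass both through the gates of $W$. A multiplication gate does not change the pointwise product $f\bar g$. A multiplier gate has the form $Q-Q'$, where $Q$ and $Q'$ project onto complementary sets of characters. For it,
\[
f\bar g-(Q-Q')f\,\overline{(Q-Q')g}=2\,Qf\,\overline{Q'g}+2\,Q'f\,\overline{Qg}.
\]
Summing over the gates expresses $x\bar y-Wx\,\overline{Wy}$ through boundedly many such products. On the other hand, $x\bar y-Wx\,\overline{Wy}=2\Phi_0\overline{\Psi_0}+2\Phi_1\overline{\Psi_1}$, where
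\[
\Phi_0=\frac{x+Wx}2,\quad\Psi_0=\frac{y-Wy}2,\quad\Phi_1=\frac{x-Wx}2,\quad\Psi_1=\frac{y+Wy}2 .
\]
We thus obtain a bounded $N$ and linear contractions $\Phi_c:K\to L^2(\Omega)$ and $\Psi_c:K^\perp\to L^2(\Omega)$, $0\le c<N$, such that
\begin{equation}\label{eq:id}
\sum_{c=0}^{N-1}\Phi_c(x)\overline{\Psi_c(y)}=0\quad\text{a.e. on }\Omega .
\end{equation}
They have two further properties.
\begin{enumerate}
\item[(a)] The norms of $\Phi_0(x)-x$ and $\Phi_1(x)$ are at most $\eta\|x\|/2$. The norms of $\Psi_0(y)-y$ and $\Psi_1(y)$ are at most $\eta\|y\|/2$.
\item[(b)] For $c\ge2$ there is a set $\Sigma_c$ of characters such that every $\Phi_c(x)$ has spectrum in $\Sigma_c$ and every $\Psi_c(y)$ has spectrum in its complement.
\end{enumerate}

Write $\Phi(x)$ and $\Psi(y)$ for the corresponding $\C^N$-valued functions, and fix their representatives by means of bases of $K$ and $K^\perp$. For $\varpi\in\Omega$, let $P(\varpi)$ be the orthogonal projection of $\C^N$ onto $\{\Phi(x)(\varpi):x\in K\}$. It depends measurably on $\varpi$. By \eqref{eq:id}, for almost every $\varpi$ we have $\Psi(y)(\varpi)\in\ker P(\varpi)$ for all $y\in K^\perp$.

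\subsection{Splitting in bounded dimension}
Let $P$ be an orthogonal projection on $\C^N$, with standard basis $\varepsilon_0,\dots,\varepsilon_{N-1}$. Introduce variables $(\theta,\sigma,\tau)\in\T^N\times\T\times\T$, and for $\xi\in\C^N$ write $\xi[\theta]=\sum_c\xi_ce(\theta_c)$. Let $\varphi(\theta)\in\C^N$ have coordinates $\varphi_c=(P\varepsilon_c)[\theta]$. Then $|\varphi_c|\le\sqrt N$, and
\begin{equation}\label{eq:phi}
\xi[\theta]=\xi\cdot\varphi(\theta)\quad(\xi\in\operatorname{ran}P),\qquad
\int\zeta[\theta]\,\overline{\varphi_c}\,d\theta=\int\zeta[\theta]\,\varphi_c\,d\theta=0\quad(\zeta\in\ker P).
\end{equation}
Here the dot denotes the bilinear product. For $z$ in the $4N$-element set $\mathcal Z=\{i^b\varepsilon_c\}$ put
\[
p_z(\theta)=\frac1{4N}\Big(1+N^{-1/2}\operatorname{Re}\big(\bar z\cdot\varphi(\theta)\big)\Big).
\]
These numbers are non-negative and sum to $1$. Moreover $\sum_zp_zz=\varphi/\lambda$ with $\lambda=2N^{3/2}$.

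Cut the $\sigma$-circle into consecutive arcs of lengths $p_z(\theta)$, and let $Y(\theta,\sigma)=z$ on the arc belonging to $z$. Cut the $\tau$-circle into $4N$ equal arcs, and define $Z(\tau)\in\mathcal Z$ in the same way. For $\xi\in\operatorname{ran}P$ and $\zeta\in\ker P$ set
\[
\mathcal U\xi=\lambda\,\xi\cdot(Y-Z),\qquad\mathcal U'\zeta=4N\,\zeta[\theta]\,1_{\{Y=Z\}} .
\]
The first function is supported in $\{Y\ne Z\}$ and the second in $\{Y=Z\}$. They are bounded by constants times $|\xi|$ and $|\zeta|$, and the construction is measurable in $P$.

We claim that $\mathcal U\xi-\xi[\theta]$ and $\mathcal U'\zeta-\zeta[\theta]$ have their spectra, respectively, in the disjoint sets
\begin{align*}
\Lambda_0&=\{k_\tau=0,\ k_\sigma\ne0\}\cup\{k_\tau\ne0,\ (k_\theta,k_\sigma)=0\},\\
\Lambda_0'&=\{k_\tau\ne0,\ (k_\theta,k_\sigma)\ne0\},
\end{align*}
which do not depend on $P$. For the first function, note that $\lambda\xi\cdot Y-\xi[\theta]$ is independent of $\tau$ and has mean zero in $\sigma$ by \eqref{eq:phi}, while $Z$ depends only on $\tau$ and has mean zero. The second function has mean zero in $\tau$. Its mean in $(\theta,\sigma)$, for fixed $\tau$, is
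\[
N^{-1/2}\int\zeta[\theta]\operatorname{Re}\big(\overline{Z(\tau)}\cdot\varphi(\theta)\big)\,d\theta,
\]
which vanishes by \eqref{eq:phi}. This proves the claim.

\subsection{Conclusion}
Apply this construction at each $\varpi\in\Omega$ with $P=P(\varpi)$, and let $A=\{Y\ne Z\}\subset\Omega\times\T^{N+2}$. Define
\begin{align*}
\mathsf ax&=e(-\theta_0)\Big(\sum_{c\ge2}\Phi_c(x)e(\theta_c)+\mathcal U\Phi(x)-\Phi(x)[\theta]\Big),\\
\mathsf by&=e(-\theta_0)\Big(\sum_{c\ge2}\Psi_c(y)e(\theta_c)+\mathcal U'\Psi(y)-\Psi(y)[\theta]\Big).
\end{align*}
These maps are linear and have bounded norm. By (a), $x+\mathsf ax$ is within $\eta\|x\|$ of $e(-\theta_0)\,\mathcal U\Phi(x)$, which vanishes outside $A$. Likewise, $y+\mathsf by$ is within $\eta\|y\|$ of $e(-\theta_0)\,\mathcal U'\Psi(y)$, which vanishes on $A$.

By (b) and the claim, the ranges of $\mathsf a$ and $\mathsf b$ have their spectra in two disjoint sets. Every character in these sets is non-trivial in the variables $(\theta,\sigma,\tau)$.

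It remains to replace each $\Z_2$-coordinate of $\Omega$ by a circle, using the map $\T\to\Z_2$ that equals $0$ on $[0,\frac12)$ and $1$ on $[\frac12,1)$. This preserves the measure. The character of $F_1\times F_2\times F_3$ that involves a set $I$ of coordinates becomes a function whose frequencies are non-zero exactly in the coordinates of $I$. So disjoint spectra remain disjoint, and they still avoid $\Z^m$. This completes the proof of Lemma \ref{lem:split}. \qed

\end{document}
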